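# Fluid-supported elastic sheet under compression: Exact selection and stability of multifold states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibria of a compressed floating sheet with hinged ends are classified for arbitrary length and amplitude. Each folded equilibrium is determined by a quartic polynomial that obeys two quantization conditions, and carries an integer $d$, its number of half-folds. Under rigid loading it has either $d-1$ or $d$ unstable modes, according to the sign of an explicit algebraic quantity. The number is proved to be $d-1$ throughout an explicit range of finite amplitudes. All multifold states are therefore unstable, and so is the single fold once perturbations may break its parity. The only folded state that can be stable is a half-fold at one end. For long sheets the folded states are counted and their energies are found at any load $-2<P<2$. The energy gap between competing states oscillates in sign as it decays.

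## I. INTRODUCTION

A thin sheet resting on a liquid responds to a small compression by wrinkling. When it is compressed further, the wrinkles give way to a localized fold [1].

Audoly described this localization by an amplitude equation [2]. Diamant and Witten found the fold on an infinite sheet exactly and placed the shape equation in the sine-Gordon–mKdV hierarchy [3,4]. Their symmetric and antisymmetric folds belong to a continuous family of equal energy [4,5].

Less is known about finite sheets. Rivetti and Neukirch computed exchanges between symmetric and antisymmetric states [6]. Oshri, Brau and Diamant obtained exact wrinkles for hinged ends, but only approximate folds, since their exact localized profiles violate the boundary conditions [7]. States with several folds appeared in the computations of Ref. [8] and were studied systematically by Gordillo and Knobloch [9]. These authors constructed $m$-fold states by numerical continuation and, for $L/\pi$ an integer, by a weakly nonlinear expansion that predicts an exponentially small energy gap. For $L=40\pi$ they found numerically that, at fixed parity, single folds are stable and two-fold states have one unstable mode.

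In this paper we treat the hinged problem without expanding in the amplitude. We give necessary and sufficient conditions for a folded equilibrium at any length and load [Eq. (8)], and the number of unstable modes of every such equilibrium [Eq. (25)]. For long sheets we count the states and extend the energy gap of Ref. [9] to folds of finite amplitude [Eq. (17)]. All results are derived analytically. Self-contact is not included in the model.

We borrow two standard tools. The first is the Lax representation [10,11], in which periodicity is expressed through a quasimomentum [12,13]. The second is the counting of eigenvalues by the phases of a unitary matrix, that is, by a Maslov index [14–17]. The new step is to evaluate the resulting index in closed form and to determine the sign on which it depends. The outcome resembles the theorem that constrained minimizers of a second-order phase-transition model are monotone [18].

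The next two subsections set up the model and its conserved quantities. Section II treats the selection of folded states, their energies and their stability, and Sec. III concludes. Three longer proofs are given in the appendices.

### A. Governing equations

We use the units of Ref. [9], with arclength $s\in[0,L]$, tangent angle $\phi$ and height $y=\int_0^s\sin\phi\,ds$, where $y(L)=0$. Angles differing by $2\pi$ are identified. The energy and compression are

$$
E=E_b+\frac12\int_0^L y^2\cos\phi\,ds,\qquad E_b=\frac12\int_0^L\dot\phi^2ds,\qquad \Delta=\int_0^L(1-\cos\phi)\,ds. \tag{1}
$$

Under *rigid loading* $E$ is minimized at fixed $\Delta$. Under *dead loading* $G=E-P\Delta$ is minimized at fixed load $P$. With a multiplier $Q(s)$ for the constraint $\dot y=\sin\phi$, both problems give

$$
\dot\phi=M,\quad \dot y=\sin\phi,\quad \dot M=-(P+\tfrac12y^2)\sin\phi-Q\cos\phi,\quad \dot Q=y\cos\phi. \tag{2}
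$$

This system has positions $(\phi,y)$, momenta $(M,Q)$ and Hamiltonian $-p$, where

$$
T\equiv p+\tfrac12M^2=(P+\tfrac12y^2)\cos\phi-Q\sin\phi. \tag{3}
$$

It implies $\ddot M+TM+y=0$, whose derivative is the usual shape equation $\ddddot\phi+\frac32\dot\phi^2\ddot\phi+p\ddot\phi+\sin\phi=0$.

We call a point with $M=y=0$ a *hinge*. An equilibrium is a solution with hinges at $s=0$ and $s=L$. About a hinge $\phi,Q$ are even and $M,y$ are odd, so every equilibrium extends to a solution of period $2L$.

### B. The spectral polynomial and the known solutions

For a complex parameter $\lambda$ and $z=\lambda^2$, define

$$
A=z^2-Tz+\cos\phi,\qquad B=z\dot M+\sin\phi,\qquad C=\lambda(zM+y).
$$

Differentiation gives $\dot A=-MB$, $\dot B=MA-\lambda C$ and $\dot C=\lambda B$. In matrix form,

$$
\dot{\mathsf V}=[\mathsf U,\mathsf V],\qquad
\mathsf U=\frac i2\begin{pmatrix}M&\lambda\\ \lambda&-M\end{pmatrix},\qquad
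\mathsf V=\begin{pmatrix}C&A+iB\\ A-iB&-C\end{pmatrix}. \tag{4}
$$

Hence the polynomial

$$
R(z)\equiv A^2+B^2+C^2=z^4-2pz^3+hz^2-2Pz+1 \tag{5}
$$

is independent of $s$. Here $h=(P+\frac12y^2)^2+Q^2+2\cos\phi+2My$.

At a hinge $R$ is the product of $F\equiv A+iB=z^2-e^{i\phi}(P+iQ)z+e^{i\phi}$ and its conjugate polynomial. The roots of $F$ determine the data at the hinge:

$$
z_1z_2=e^{i\phi},\qquad z_1^{-1}+z_2^{-1}=P+iQ. \tag{6}
$$

There are three ways for $R$ to have a repeated root.

(a) If $z_1$ is real, then $\mathsf V$ vanishes at $z=z_1$ for all $s$, so $z_1\ddot\phi+\sin\phi=0$. These *pendulum states* include the wrinkles of Ref. [7].

(b) If $z_1=\bar z_2$, then $\phi=Q=0$ and the sheet is flat.

(c) If $z_1=z_2=e^{\pm2i\gamma}$ with $0<\gamma<\pi/2$, the data are those at the center of the infinite fold [3]

$$
\phi=\pm4\arctan\frac{\kappa\cos ks}{k\cosh\kappa s},\qquad k=\cos\gamma=\tfrac12\sqrt{2+P},\qquad \kappa=\sin\gamma=\tfrac12\sqrt{2-P}. \tag{7}
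$$

This solution is not periodic, so it is not an equilibrium of a finite sheet.

We call an equilibrium *folded* if it is neither flat nor a pendulum state. Its polynomial $R$ then has four distinct nonreal roots.

## II. FOLDED STATES OF A FINITE SHEET

### A. Selection of the states

Let $R$, of the form (5), have four distinct nonreal roots. Let $\lambda_1,\lambda_2$ be the zeros of $R(\lambda^2)$ in the first quadrant, and join them to the origin by simple arcs in that quadrant that meet only at the origin.

*The polynomial $R$ belongs to an equilibrium of length $L$ if and only if there are a real quadratic $N=z^2-az+b$ and integers $n_1,n_2$ such that*

$$
\theta(\lambda_j)=\pi n_j\quad(j=1,2),\qquad \theta(\lambda)\equiv L\int_0^\lambda\frac{N(\lambda^2)}{\sqrt{R(\lambda^2)}}\,d\lambda, \tag{8}
$$

*where $\sqrt{R(0)}=1$. There are then exactly four such equilibria. Their initial data follow from Eq. (6) on choosing one root from each conjugate pair, and all four have*

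$$
\Delta=L(1-b),\qquad E_b=L(a-p),\qquad E=\tfrac13L(4a-3p-Pb). \tag{9}
$$

To prove necessity, let $N$ be the mean of $A$ over the sheet. This gives the first two relations in Eq. (9). The third follows by integrating Eq. (3) and using $-\int Q\dot y\,ds=\int y^2\cos\phi\,ds$.

Let $\dot\Psi=\mathsf U\Psi$ with $\Psi(0)=I$. By periodicity $\mathsf M\equiv\Psi(2L)$ commutes with $\mathsf V(0)$, and $\mathsf M=I$ at $\lambda=0$. Along any path from the origin that avoids the zeros of $R$ we may therefore write $\mathsf M=\exp[i\theta\,\mathsf V(0)/\sqrt R]$ with $\theta(0)=0$. Variation of constants gives

$$
2i\sqrt R\,\partial_\lambda\theta=\mathrm{tr}\,[\mathsf V(0)\mathsf M^{-1}\partial_\lambda\mathsf M]=\int_0^{2L}\mathrm{tr}\,(\mathsf V\partial_\lambda\mathsf U)\,ds=2iLN, \tag{10}
$$

so $\theta$ is the function in Eq. (8).

At a root of $R$ the matrix $\mathsf V$ is nonzero and nilpotent. We can then write

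$$
A+iB=f^2,\qquad A-iB=-g^2,\qquad C=-fg, \tag{11}
$$

where $\psi=(f,g)^{\mathsf T}$ solves $\dot\psi=\mathsf U\psi$. Indeed, Eq. (11) can be imposed at $s=0$, and its two sides obey the same linear equations. At a hinge one component of $\psi$ vanishes. That component is odd about the hinge and the other is even. Thus $\psi$ is $2L$-periodic if the same component vanishes at both ends, and antiperiodic otherwise. In either case $\cos\theta(\lambda_j)=\pm1$, which proves Eq. (8). Sufficiency is proved in Appendix A.

### B. Parity and the number of folds

The last argument shows that a root of $F$ at $s=0$ is unchanged at $s=L$ if $n_j$ is even, and is conjugated if $n_j$ is odd. By Eq. (6), the profile $y(s)$ is antisymmetric about $L/2$ if both $n_j$ are even, and symmetric if both are odd. Otherwise it has no parity.

Now cut the first quadrant along the two arcs, pushed slightly off the origin, and integrate $(\partial_\lambda\theta-L)\,d\lambda$ around the quadrant. The integrand is $O(\lambda^{-2})$ at infinity, and the cut contributes $\pm2\pi(n_2-n_1)$. The imaginary and real parts give

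$$
\int_0^\infty\left[\frac{N(-x)}{\sqrt{R(-x)}}-1\right]\frac{dx}{\sqrt x}=0, \tag{12}
$$

$$
d\equiv|n_2-n_1|=\frac L{2\pi}\int_0^\infty\left[1-\frac{N(\lambda^2)}{\sqrt{R(\lambda^2)}}\right]d\lambda. \tag{13}
$$

The sign in Eq. (13) follows from $A^2\le R$ for real $\lambda$. Since $R\ne N^2$, we have $d\ge1$.

Appendix B shows that $d$ can also be read from the profile: *the function $J\equiv MQ-y\sin\phi$ vanishes at exactly $d-1$ interior points of the sheet.* We call $d$ the number of half-folds. As the next subsection shows, the $m$-fold states of Ref. [9] correspond to $d=2m$.

### C. Long sheets and the energy gap

Fix $-2<P<2$, with $k,\kappa,\gamma$ as in Eq. (7), and consider polynomials close to $R_0=(z^2-Pz+1)^2$, that of the infinite fold. Write $\lambda_{1,2}=\lambda_0\mp\sqrt w$ and $\lambda_1\lambda_2=e^{i\beta}$. Then

$$
P=2\cos\beta+4\,\mathrm{Re}(we^{-2i\beta}),\qquad p-P=4\,\mathrm{Re}\,[w(1-e^{-2i\beta})]. \tag{14}
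$$

The first relation fixes $\beta=2\gamma+O(w)$. The small complex number $w$ is therefore a coordinate on these polynomials.

Put $x=\lambda-\lambda_0$ and $\varrho=\sqrt{x^2-w}$, and take a fixed small circle around the short cut from $\lambda_1$ to $\lambda_2$, with $\varrho\simeq x$ on it. By Sec. II B, the conditions (8) for a state with $d$ half-folds become

$$
\oint d\theta=-2\pi d,\qquad \theta(\lambda_2)=\pi n.
$$

The first is a real linear system for $La$ and $Lb$. At $w=0$ it prescribes $N(e^{2i\gamma})$, so it is nonsingular, and it gives

$$
\theta=L\lambda+id\log\frac{(\lambda-e^{i\gamma})(\lambda+e^{-i\gamma})}{(\lambda-e^{-i\gamma})(\lambda+e^{i\gamma})}. \tag{15}
$$

For small $w$ its solution is linear in $(L,d)$ and real-analytic in $w$. By Eq. (9), $\partial_\lambda\theta$ equals $L-\Delta$ at $\lambda=0$ and $L-E_b\lambda^{-2}+\cdots$ at infinity. Hence $\Delta$ and $E_b$ both equal $4d\kappa+O(L|w|)$.

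The function $\theta-id\log[(x+\varrho)/2]$ is single-valued around the cut, and its derivative is odd in $\varrho$. It therefore equals a constant $\theta_*$ plus $\varrho$ times a holomorphic function of $x$. Integration over the circle gives

$$
\theta_*=\frac1{2\pi i}\oint\Big[\theta-id\log\frac{x+\varrho}2\Big]\frac{dx}\varrho=L\,u(w)+d\,u_1(w),
$$

with $u$ and $u_1$ real-analytic near $w=0$. By Eq. (15), $u(0)=e^{i\gamma}$ and $e^{2iu_1(0)}=-4e^{2i\gamma}\kappa^2/k^2$. The second condition now reads

$$
w=4\exp\{2i[\ell\,u(w)+u_1(w)-\pi n/d]\},\qquad \ell\equiv L/d. \tag{16}
$$

A change in the branch of the logarithm or of $\sqrt w$ only shifts $n$ by a multiple of $d$.

On a fixed disc in which $\mathrm{Im}\,u\ge\kappa/2$, the right side of Eq. (16) and its derivatives are $O(\ell e^{-\kappa\ell})$. For large $\ell$ it is thus a contraction. There is exactly one solution for each $n$ modulo $d$, and these solutions are distinct and nonzero:

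$$
w=-16\frac{\kappa^2}{k^2}e^{2i\gamma}\,\mathcal E+O(\ell e^{-4\kappa\ell}),\qquad \mathcal E\equiv\exp[2i(\ell e^{i\gamma}-\pi n/d)].
$$

Along each of these families the Hamilton–Jacobi relation gives $\partial G/\partial L=p-P$. By Eq. (14) this equals $-256(\kappa^3/k)\,\mathrm{Re}(i\mathcal E)+O(\ell e^{-4\kappa\ell})$. Equation (9) gives $G\to\frac{32}3d\kappa^3$ as $L\to\infty$. Integrating in $L$, we reach the following result.

*There are a neighborhood of $R_0$ and a number $\ell_0$, both depending only on $P$, with this property. For every $d\ge1$ and every real $L\ge\ell_0d$, exactly $4d$ equilibria with load $P$ and $d$ half-folds have their polynomial in the neighborhood. They form $d$ groups of four, labeled by $n$ modulo $d$, with free energies*

$$
G_{d,n}=\frac{32}3d\kappa^3-\frac{128\,d\kappa^3}{k}\,e^{-2\kappa L/d}\cos\Big[\frac{2(kL-\pi n)}d-\gamma\Big]+O(Le^{-4\kappa L/d}). \tag{17}
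$$

To leading order the free energy and compression are $d/2$ times those of the infinite fold. For $d=2m$ there are $2m$ labels, in agreement with the range of $n$ observed in Ref. [9]. The gap per fold between the labels $n$ and $n+m$ is

$$
\frac{G_{2m,n+m}-G_{2m,n}}m=64(2-P)^{3/2}e^{-\kappa L/m}\,\frac{\cos[(kL-\pi n)/m-\gamma]}k+O\Big(\frac Lm e^{-2\kappa L/m}\Big).
$$

Reference [9] found a gap of this size without the factor $\cos[\cdots]/k$. For $L=\pi n$ this factor is close to 1 when $\kappa\ll1$ and $\kappa^2L/m\ll1$, but in general it oscillates. In particular, at fixed load the symmetric and antisymmetric single folds exchange their order in free energy infinitely often as $L$ grows.

### D. Stability analysis

We return to a folded equilibrium of arbitrary length and load. The second variation is

$$
\mathcal G=\int_0^L\big(\delta\dot\phi^2-T\delta\phi^2-2y\sin\phi\,\delta\phi\,\delta y+\cos\phi\,\delta y^2\big)\,ds,
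$$

where $\delta\phi\in H^1$, $\delta y=\int_0^s\cos\phi\,\delta\phi\,ds$ and $\delta y(L)=0$. Rigid loading also requires $\delta\Delta(L)=0$, where $\delta\Delta=\int_0^s\sin\phi\,\delta\phi\,ds$. The *index* is the number of negative eigenvalues $\mu$ of $\mathcal G$ relative to $\int\delta\phi^2ds$. As in Ref. [9], stable means a local minimum. A positive index implies instability, and a strictly positive spectrum implies stability.

#### 1. Counting the unstable modes

The eigenvalue equation is the linearization of Eq. (2), with $-\mu\,\delta\phi$ added to $\delta\dot M$. Define

$$
e=(\delta\phi,\delta Q,\delta P),\qquad o=(\delta M,-\delta y,-\delta\Delta).
$$

The boundary conditions are $o(0)=o(L)=0$. For dead loading we set $\delta P=0$ and omit the third components. Let $\nu=3$ or $2$ be the number of components.

The product $e\cdot o'-e'\cdot o$ of two solutions is conserved. A $\nu$-dimensional subspace on which it vanishes is called Lagrangian. If the columns of $(\mathsf e,\mathsf o)$ span such a subspace, then

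$$
W=(\mathsf e+i\mathsf o)(\mathsf e-i\mathsf o)^{-1}
$$

is unitary. The intersection of two Lagrangian subspaces has dimension equal to the multiplicity of the eigenvalue 1 of $WW'^{-1}$ [14,15].

Let $W(s,\mu)$ represent the solutions with $o(0)=0$. Let $\vartheta_k\in[0,2\pi)$ be its eigenphases, and $\Theta$ the continuous argument of $\det W$ that vanishes at $s=0$. Then

$$
\mathcal N(s,\mu)=\frac1{2\pi}\Big(\sum_k\vartheta_k-\Theta\Big)
$$

is an integer. For a nonzero solution of this kind, $\delta\phi$ cannot vanish on an interval $[0,s]$. Otherwise $\delta Q$ would be constant with $\delta Q\cos\phi+\delta P\sin\phi=0$, which forces $\delta Q=\delta P=0$ because $\phi$ is analytic and nonconstant.

The identity $e\cdot\partial_\mu o-o\cdot\partial_\mu e=-\int_0^s\delta\phi^2ds$ now shows that the eigenphases decrease strictly with $\mu$. Hence $\mathcal N(L,\mu)$ jumps by the multiplicity just after each eigenvalue, and the index is $\mathcal N(L,0)-\mathcal N(L,-\infty)$.

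For large negative $\mu$, the form $\mathcal G-\mu\int\delta\phi^2ds$ is positive on every interval $[0,s]$, with no condition at $s$. On a solution it equals $\delta\phi\,\delta M+\delta y\,\delta Q+\delta\Delta\,\delta P$, evaluated at $s$. Thus $o(s)\neq0$ for $s>0$, and $\mathcal N$ is independent of $s$. For small $s$ it equals the number of negative directions of

$$
e\cdot o=\delta\phi\,\delta M-\delta y\,\delta Q-\delta\Delta\,\delta P. \tag{18}
$$

This form is negative where $\delta\phi(s)=0$, a subspace of dimension at least $\nu-1$. It is positive where the last $\nu-1$ components of $o$ vanish. Therefore $\mathcal N(L,-\infty)=\nu-1$.

At $\mu=0$ the conserved quantities $p$ and $h$ generate two solutions $(\delta\phi,\delta y,\delta M,\delta Q)$ with $\delta P=0$:

$$
\xi_1=(M,\sin\phi,\dot M,y\cos\phi),\qquad \xi_2=(y,Q,\sin\phi,-M-Py-\tfrac12y^3). \tag{19}
$$

For rigid loading we add the solution in which only the constant $\delta\Delta$ is nonzero. These solutions are independent (Appendix B), and at a hinge they span $\{e=0\}$. They therefore span a Lagrangian subspace, whose matrix $W_T$ equals $-I$ at both ends. Let $\Theta_T(s)$ be the change in $\arg\det W_T$ over $[0,s]$. Appendix B shows that $\Theta_T(L)=-2\pi d$.

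The subspaces represented by $W$ and $W_T$ are transverse at $s=0$, and hence for all $s$. The eigenphases $\chi_k$ of $WW_T^{-1}$ thus stay in $(0,2\pi)$, and

$$
\Theta-\Theta_T=\sum_k(\chi_k-\pi). \tag{20}
$$

At $s=L$ the numbers $\tan[(\chi_k-\pi)/2]$ are the eigenvalues of the symmetric matrix $\mathsf o\mathsf e^{-1}$. For each negative one $\vartheta_k=\chi_k+\pi$, and for the others $\vartheta_k=\chi_k-\pi$. Let $\mathcal B$ be the form (18) at $s=L$ and $\mu=0$, and let $n_-(\mathcal B)$ be its number of negative directions. We have shown that

$$
\text{index}=d+n_-(\mathcal B)-(\nu-1). \tag{21}
$$

Moreover, $\mu=0$ is an eigenvalue exactly when $\mathcal B$ is singular.

#### 2. Evaluation of the index

The solutions entering $\mathcal B$ come from varying the hinge data at $s=0$. Let $z_1,z_2$ be the roots of $F$ at $s=L$. By Eq. (6), the variations are parametrized by $v_j=\delta z_j/z_j$, subject only to $\mathrm{Re}(v_1+v_2)=0$.

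We vary Eq. (11) while keeping $\lambda$ at a root. Equation (4) gives

$$
\frac d{ds}(f\,\delta g-g\,\delta f)=i(A\,\delta\lambda+C\,\delta M).
$$

The bracket on the left vanishes at $s=0$, because the same component of $\psi$ vanishes there throughout the variation. At $s=L$ we have $f=0$, so the bracket equals $\delta C=\lambda(z_j\delta M+\delta y)$. On the right we use $\int M\delta M\,ds=\delta E_b$ and $\int y\,\delta M\,ds=-\delta\Delta$. With all variations evaluated at $s=L$, the result is

$$
\tfrac12LN(z_j)\,v_j=\delta\Delta-i\,\delta y-z_j(\delta E_b+i\,\delta M). \tag{22}
$$

For $\delta M=\delta y=0$ this is a period-preserving deformation of the type studied in Refs. [12,13].

At $s=L$ the terms $C^2$ and $y^2$ are of second order, so Eq. (6) still holds to first order. Hence $\sum v_j=i\,\delta\phi$ and $\sum v_j/z_j=-\delta P-i\,\delta Q$. We multiply Eq. (22) by $v_j/z_j$, sum over $j$ and take the real part:

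$$
\mathcal B=\frac L2\,\mathrm{Re}\sum_{j=1}^2(X_j+iY_j)\,v_j^2,\qquad X_j+iY_j\equiv\frac{N(z_j)}{z_j}. \tag{23}
$$

This expression is unchanged if a root and its $v_j$ are conjugated, so we may take both roots in the upper half-plane. With $v_1=t_0+it_1$ and $v_2=-t_0+it_2$, the matrix of $2\mathcal B/L$ is

$$
\begin{pmatrix}X_1+X_2&-Y_1&Y_2\\-Y_1&-X_1&0\\Y_2&0&-X_2\end{pmatrix}.
$$

Its trace is zero. It is not the zero matrix, since the quadratic $N$ cannot vanish at four points. It therefore has eigenvalues of both signs, and the sign of the remaining eigenvalue is opposite to that of its determinant,

$$
\Xi=X_1(X_2^2+Y_2^2)+X_2(X_1^2+Y_1^2). \tag{24}
$$

Equation (21) now gives our main result.

*For every $L$ and $P$, a folded equilibrium with $d$ half-folds has, under rigid loading,*

$$
\text{index}=\begin{cases}d-1,&\Xi\le0,\\ d,&\Xi>0.\end{cases} \tag{25}
$$

*It has a zero eigenvalue if and only if $\Xi=0$.*

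Appendix C determines the sign:

$$
\mathrm{Re}\,z_1\ge0\ \text{ and }\ \mathrm{Re}\,z_2\ge0\quad\Longrightarrow\quad X_1<0,\quad X_2<0,\quad \Xi<0. \tag{26}
$$

In this range the index is exactly $d-1$. By the implicit function theorem, the folded branches then have no turning points in $\Delta$ and no further bifurcations.

The hypothesis of Eq. (26) allows large slopes. For the infinite fold it reduces to $P\ge0$. It also holds for every folded equilibrium with $\max\phi-\min\phi\le\pi/2$. To see this, note that $\tilde f=e^{-i\phi/2}f$ solves $-\partial_s(e^{i\phi}\partial_s\tilde f)=\frac14z_je^{i\phi}\tilde f$, with $\tilde f$ or its derivative vanishing at each end. Hence $z_j\int e^{i\phi}|\tilde f|^2ds=4\int e^{i\phi}|\partial_s\tilde f|^2ds$, which gives $|\arg z_j|\le\pi/2$.

For the states of Sec. II C, Eq. (9) gives $\ell(X_j+iY_j)\to-4\kappa(1+e^{-2i\gamma})$ as $\ell\to\infty$. Thus $\Xi<0$ for large $\ell$ at every load $-2<P<2$. Under dead loading $\mathcal B$ is restricted to the plane $\delta P=0$. This plane tends to $v_1+v_2=0$, where the limit of Eq. (23) is indefinite. The dead-loading index of these states is therefore $d$.

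#### 3. Stability of single fold and multifold solutions

By Eq. (25), *every state with $d\ge2$ is unstable, whatever the length and the load.* To compare with Ref. [9], let $d=2m$ and split the perturbations into those that preserve the parity of the state and those that break it. The two classes are orthogonal with respect to $\mathcal G$.

If $y$ is antisymmetric, the midpoint is a hinge. The parity-preserving problem is then the rigid-loading problem for half of the sheet. This half has the same $R$, $N$ and $\Xi$, and it has $m$ half-folds by Eq. (13).

If $y$ is symmetric, the parity-breaking perturbations have $\delta\phi$ even about $L/2$ and preserve $\Delta$ automatically. They form the problem with $\nu=2$ on $[0,L/2]$, with $o(L/2)=0$. The $e$ components of the solutions (19) are even about the midpoint and their $o$ components are odd. Hence $W_T(L/2)=I$ and $\Theta_T(L/2)=\frac12\Theta_T(L)=-2\pi m$. Equation (20) gives $\mathcal N(L/2,0)=m+1$, so this problem has index $m$.

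In both cases, *exactly $m$ of the unstable modes of an $m$-fold state break its parity.* When $\Xi<0$, the remaining $m-1$ preserve it. For $m=1$ and $m=2$ this gives the zero and one unstable modes found numerically in Ref. [9]. It also shows that the single fold is stable only while its parity is enforced.

#### 4. Stability of the half-fold

Only $d=1$ remains. Such a state has no parity. Write $z_j=r_je^{i\alpha_j}$. By Sec. II B and Eq. (6),

$$
\cos\phi(0)+\cos\phi(L)=2\cos\alpha_1\cos\alpha_2,\qquad P=r_2\cos\alpha_1+r_1\cos\alpha_2.
$$

Equations (25) and (26) then show that *a state with $d=1$ is stable under rigid loading whenever $P>0$ and $\cos\phi(0)+\cos\phi(L)\ge0$.*

On a sufficiently long sheet, Sec. II C provides four states with $d=1$ at each load $-2<P<2$, and they are stable because $\Xi<0$. At one end their data approach those at the center of the fold (7). At the other end they approach the flat state. Their energy tends to $2\Delta-\Delta^3/12$, which lies below the value $2\Delta-\Delta^3/48$ for a complete fold.

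## III. CONCLUSIONS

We have reduced the folded equilibria of a hinged floating sheet to two quantization conditions and have found the index of each of them. At fixed compression, every nonflat local minimum of the energy is either a pendulum state or a single half-fold. The states with $m$ complete folds have $2m-1$ unstable modes in the range (26) and in the long-sheet limit, and either $2m-1$ or $2m$ elsewhere.

Two questions are left open. We have not located the surface $\Xi=0$ outside these ranges, and the count of $4d$ states applies only near the infinite fold. The preference for a half-fold relies on the ends being free to rotate. Clamped ends do not act as mirrors, so the exchanges computed in Ref. [6] require a separate analysis.

## Appendix A: Sufficiency of the selection conditions

Assume Eq. (8), and solve Eq. (2) from any of the four hinges associated with $R$. By symmetry, $\theta\in\pi\mathbb Z$ at all eight zeros of $R(\lambda^2)$. Continuation around a zero sends $(\theta,\sqrt R)$ to $(2\pi n-\theta,-\sqrt R)$ for some integer $n$. Hence

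$$
\mathsf M_\theta=I\cos\theta+i\,\mathsf V(0)\,\frac{\sin\theta}{\sqrt R}
$$

is single-valued and bounded near these zeros. It is therefore entire, with determinant 1.

Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and for large $\lambda$ take $\sqrt R\sim\lambda^4$. The matrix $\mathsf S=\frac12(I+\mathsf V\sigma_1/\sqrt R)$ is analytic at $\lambda=\infty$ and equals $I$ there. It satisfies $\mathsf V\mathsf S=\sqrt R\,\mathsf S\sigma_1$. Consequently $\Phi=\mathsf S(s)^{-1}\Psi(s)\mathsf S(0)$ commutes with $\sigma_1$, and

$$
\dot\Phi\Phi^{-1}=\mathsf S^{-1}\mathsf U\mathsf S-\mathsf S^{-1}\dot{\mathsf S}=\tfrac i2\lambda\sigma_1+(\text{terms analytic at }\infty).
$$

The function $\theta-L\lambda$ is also analytic at infinity. It follows that the entire function

$$
\Psi(2L)\mathsf M_\theta^{-1}=\mathsf S(2L)\,\Phi(2L)e^{-i\theta\sigma_1}\,\mathsf S(0)^{-1}
$$

has a finite limit at infinity that commutes with $\sigma_1$. By Liouville's theorem it is constant. It is diagonal at $\lambda=0$, so it equals $\pm I$.

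Thus $\Psi(2L)$ commutes with $\mathsf V(0)$, which means that $\mathsf V(2L)=\mathsf V(0)$. The functions $M$ and $y$ are then odd and $2L$-periodic, so they vanish at $s=L$. Finally, Eq. (10) identifies $N$ with the mean of $A$, which gives Eq. (9) for all four equilibria.

## Appendix B: The winding number

The additional solution used for rigid loading does not affect $\Theta_T$, so we take $\nu=2$. Let $\mathcal U$ be the set of points $(\phi,y,M,Q,P)$ at which $R$ has four distinct nonreal roots.

On $\mathcal U$ the solutions (19) are independent. A linear relation would persist along the orbit and give either $M\equiv0$, or $z_0M+y\equiv0$ with $z_0$ real. In the first case the sheet is flat and $R$ is a square. Otherwise $B=C=MA=0$ at $z_0$, so $R(z_0)=0$. Both are excluded.

*Zeros of $J$.* Let $\mathsf x$ and $\mathsf p$ be the position and momentum blocks of $(\xi_1,\xi_2)$. Then $J=\det\mathsf x$, and $\det W_T=-\det[(\mathsf x+i\mathsf p)(\mathsf x-i\mathsf p)^{-1}]$. The eigenphases of the last matrix are twice the arctangents of the eigenvalues of the symmetric matrix $Z=\mathsf p\mathsf x^{-1}$. Direct calculation gives

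$$
\dot J=\dot MQ-\sin^2\phi,\qquad Z_{11}=\dot J/J.
$$

At a hinge $J=0$, and independence gives $\dot J\ne0$. Since $J$ is analytic, its zeros are isolated. At each zero $\mathsf x$ has rank one, because $\mathsf x=0$ only for the flat sheet. Exactly one eigenvalue of $Z$ therefore diverges, and it passes from $-\infty$ to $+\infty$ as $\dot J/J$ does. Each zero thus contributes $-2\pi$. If $J$ has $d'$ zeros in $[0,L)$, then $\Theta_T(L)=-2\pi d'$, and $\det W_T$ winds $-2d'$ times over a full period. It remains to prove that $d'=d$.

*A degree formula.* Any loop in $\mathcal U$ defines a map $\mathbf n=(A,B,C)/\sqrt R$ from the torus (loop)$\,\times\,(\lambda\in\mathbb R\cup\{\infty\})$ to the unit sphere. On a periodic orbit $\dot{\mathbf n}=\boldsymbol\Omega\times\mathbf n$ with $\boldsymbol\Omega=(\lambda,0,M)$, so the area element is $\boldsymbol\Omega\cdot\partial_\lambda\mathbf n\,ds\,d\lambda$. Integrating by parts in $\lambda$ and using Eq. (13), we find the degree

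$$
\frac1{4\pi}\int_0^{2L}\!\!\int_{-\infty}^\infty\Big(1-\frac A{\sqrt R}\Big)\,d\lambda\,ds=2d.
$$

*Comparison.* The degree and the winding of $\det W_T$ are both homotopy invariants of loops in $\mathcal U$. The map from $\mathcal U$ to $(p,h,P)$ is a submersion, by independence, and it is proper, by Eq. (5). It is therefore a fiber bundle. Its base consists of pairs of distinct points in the upper half-plane with $|z_1z_2|=1$, and is connected. We may thus deform the orbit into any fiber.

Choose $0<q_1<1$ and $q_2=1/q_1$, and take the fiber $P=q_1^2+q_2^2$, $R(q_1^2)=R(q_2^2)=\varepsilon^2$ with $\varepsilon$ small. By Eq. (5) it lies within $O(\varepsilon)$ of the flat state. After rescaling it is $C^1$-close to the linear torus $y=\sum_j\varepsilon_j\sin\varphi_j$, where $\dot\varphi_j=q_j$. Let the loop wind $k_j$ times in $\varphi_j$.

The plane spanned by $\xi_1,\xi_2$ is tangent to the torus. It is the sum of one line in each mode plane, and the $j$th line makes $k_j$ full turns. The two modes have opposite orientations, because $\oint(M\,d\phi+Q\,dy)$ has the sign of $q_j^4-1$. Hence $\det W_T$ winds $\pm2(k_2-k_1)$ times.

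The degree is, up to sign, the sum over the real zeros of $A$ of $\mathrm{sgn}(\partial_\lambda A)$ times the winding number of $B+iC$. These zeros lie near $\pm q_j$, the windings there are $\pm k_j$, and the signs of $\partial_\lambda A$ alternate. The degree is therefore also $\pm2(k_2-k_1)$. Since $d$ and $d'$ are positive, $d'=d$.

## Appendix C: The sign of $X_1$ and $X_2$

Write $z_j=r_je^{i\alpha_j}$ and $c_j=\cos\alpha_j$, with $r_1r_2=1$ and $0<\alpha_1\le\alpha_2\le\pi/2$. Since $p=r_1c_1+r_2c_2$, Eq. (9) gives

$$
X_1=r_2(bc_1-c_2)-E_b/L,\qquad X_2=r_1(bc_2-c_1)-E_b/L.
$$

As $b<1$, we have $X_2<0$. Suppose that $X_1\ge0$. Then $bc_1>c_2$, so $0<b<1$ and $\alpha_1<\alpha_2$. We derive a contradiction.

Measure $z$ in units of $r_2$ and put $\zeta=r_1/r_2$. The roots become $\zeta e^{\pm i\alpha_1}$ and $e^{\pm i\alpha_2}$, and

$$
N=z^2-[(\zeta+b)c_1-X]z+b\zeta,\qquad X\equiv X_1/r_2\ge0.
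$$

*A lower bound on $b$.* For $x>0$ we have $N(-x)\le\mathrm{Re}[(x+be^{i\alpha_1})(x+\zeta e^{-i\alpha_1})]$. Using $\sqrt u-1\le(u-1)/2$,

$$
\frac{N(-x)}{\sqrt{R(-x)}}-1\le\frac{|x+be^{i\alpha_1}|}{|x+e^{i\alpha_2}|}-1\le\frac{2(bc_1-c_2)x-(1-b^2)}{2(x^2+2c_2x+1)}.
$$

The integrals of $x^{\pm1/2}/(x^2+2c_2x+1)$ over $(0,\infty)$ are equal, as the substitution $x\to1/x$ shows. Equation (12) therefore gives $2(bc_1-c_2)\ge1-b^2$.

For $0<t<\alpha_1$ put $\tau=\cos t$, $\sigma=\sin t$ and $\epsilon=\tau-c_2>0$. The last inequality still holds with $\tau$ in place of $c_1$, and it yields

$$
(1-b)(1+b+2\tau)\le2\epsilon,\qquad b(b+2\tau)\ge1,\qquad 1-b\le\epsilon\le\tau. \tag{C1}
$$

The third relation follows from the first two.

*The condition at $z_1$.* On the arc $z=\zeta e^{it}$ define $\zeta_\pm=(\zeta\pm\zeta^{-1})/2$ and

$$
D=\tfrac12(z+z^{-1})-c_2=\zeta_+\tau-c_2+i\zeta_-\sigma,\qquad H=\sqrt{\frac z{2D}},\qquad K=\frac{\zeta_-\tau+i\zeta_+\sigma}D.
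$$

We have $\mathrm{Re}\,D\ge\zeta_+\epsilon>0$. Thus $\eta=\arg D$ lies in $(-\pi/2,\pi/2)$ and has the sign of $\zeta-1$. The angle $\omega=\arg H=(t-\eta)/2$ lies in $(-\pi/4,\pi/2)$, so $\mathrm{Re}\,H>0$.

Along the arc, $d\theta$ is a real constant times $i(N/z)H\,dt/\sqrt{\tau-c_1}$, and

$$
N/z=X+(\zeta+b)(\tau-c_1)+i(\zeta-b)\sigma.
$$

Since $\theta$ is real at both ends of the arc,

$$
X\int_0^{\alpha_1}\frac{\mathrm{Re}\,H}{\sqrt{\tau-c_1}}\,dt+\mathcal I=0,\qquad
\mathcal I\equiv\int_0^{\alpha_1}\frac{(\zeta+b)(\tau-c_1)\,\mathrm{Re}\,H-(\zeta-b)\,\sigma\,\mathrm{Im}\,H}{\sqrt{\tau-c_1}}\,dt.
$$

It suffices to show that $\mathcal I>0$. If $\zeta\le b$, then $\mathrm{Im}\,H\ge0$ and this is immediate.

If $\zeta>b$, we integrate the second term by parts, using $2\partial_tH=iH(1-K)$ and $\mathrm{Im}\,H=0$ at $t=0$:

$$
\mathcal I=\int_0^{\alpha_1}\sqrt{\tau-c_1}\;\mathrm{Re}\,H\;[2b+(\zeta-b)\Gamma]\,dt,\qquad \Gamma\equiv\mathrm{Re}\,K-\tan\omega\,\mathrm{Im}\,K. \tag{C2}
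$$

We show that the bracket is positive.

*The case $b<\zeta\le1$.* The numerator of $K$ has modulus at most $\zeta_+$, so $|K|\le\epsilon^{-1}\cos\eta$. Also

$$
2\cos\omega\ge2\cos\tfrac{t-\eta}2\cos\tfrac{t+\eta}2=\tau+\cos\eta\ge(1+\tau)\cos\eta.
$$

Hence $|\Gamma|\le|K|/\cos\omega\le2/[(1+\tau)\epsilon]$. By Eq. (C1), $b(1+b+2\tau)\ge1+b\ge2-\tau$, and so

$$
(\zeta-b)|\Gamma|\le\frac4{(1+\tau)(1+b+2\tau)}\le\frac{4b}{(1+\tau)(2-\tau)}<2b.
$$

*The case $\zeta>1$.* Now $-1<\tan\omega\le\tan(t/2)$, and

$$
|D|^2K=\zeta_-(\zeta_+-c_2\tau)+i\sigma[\epsilon-c_2(\zeta_+-1)].
$$

Since $\sigma\tan(t/2)=1-\tau$, it follows that

$$
|D|^2\Gamma\ge(1-\tau)(\zeta_--\epsilon)+\big\{\zeta_-[\zeta_+-1+\tau(1-c_2)]-c_2\sigma(\zeta_+-1)\big\}.
$$

Here $\tau(1-c_2)\ge c_2(1-\tau)\ge c_2^2\sigma^2/2$, so the square bracket is at least $c_2\sigma\sqrt{2(\zeta_+-1)}$. As $\zeta_-\ge\sqrt{2(\zeta_+-1)}$, the term in braces is nonnegative.

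If $\zeta_-\ge\epsilon$, then $\Gamma\ge0$. Otherwise we use $|D|\ge\epsilon$, together with $\zeta-b\le2\zeta_-+\epsilon$ and $1-\tau\le b$, both of which follow from Eq. (C1):

$$
(\zeta-b)\Gamma\ge-(1-\tau)\frac{(\epsilon+2\zeta_-)(\epsilon-\zeta_-)}{\epsilon^2}\ge-\frac98\,b>-2b.
$$

Thus $\mathcal I>0$ in every case, which contradicts $X\ge0$. This proves Eq. (26).

## References

[1] L. Pocivavsek, R. Dellsy, A. Kern, S. Johnson, B. Lin, K. Y. C. Lee, and E. Cerda, Science **320**, 912 (2008).

[2] B. Audoly, Phys. Rev. E **84**, 011605 (2011).

[3] H. Diamant and T. A. Witten, Phys. Rev. Lett. **107**, 164302 (2011).

[4] H. Diamant and T. A. Witten, Phys. Rev. E **88**, 012401 (2013).

[5] M. Rivetti, C. R. Mécanique **341**, 333 (2013).

[6] M. Rivetti and S. Neukirch, J. Mech. Phys. Solids **69**, 143 (2014).

[7] O. Oshri, F. Brau, and H. Diamant, Phys. Rev. E **91**, 052408 (2015).

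[8] G. R. Marple, P. K. Purohit, and S. Veerapaneni, Phys. Rev. E **92**, 012405 (2015).

[9] L. Gordillo and E. Knobloch, *Fluid-supported elastic sheet under compression: Multifold solutions*, arXiv:1802.09624 (2018).

[10] M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, Stud. Appl. Math. **53**, 249 (1974).

[11] M. G. Forest and D. W. McLaughlin, J. Math. Phys. **23**, 1248 (1982).

[12] P. G. Grinevich and M. U. Schmidt, Physica D **87**, 73 (1995).

[13] A. Calini and T. Ivey, J. Nonlinear Sci. **17**, 527 (2007).

[14] F. V. Atkinson, *Discrete and Continuous Boundary Problems* (Academic Press, New York, 1964), Chap. 10.

[15] V. I. Arnold, Funct. Anal. Appl. **1**, 1 (1967).

[16] J. J. Duistermaat, Adv. Math. **21**, 173 (1976).

[17] A. Portaluri and L. Wu, *Morse index, stability and spectral bounds for periodic orbits in reversible Lagrangian systems*, arXiv:2609.24070 (2026).

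[18] J. Carr, M. E. Gurtin, and M. Slemrod, Arch. Ration. Mech. Anal. **86**, 317 (1984).
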